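\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eL}{\epsilon_L}
\newcommand{\eR}{\epsilon_R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{\textsf{Commuting traces and all scalar solutions\\ of the twisted dynamical reflection algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
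\maketitle

\begin{abstract}
We prove the commuting trace theorem for dynamical quadratic exchange algebras with arbitrary shift parameters and arbitrary braid dressings. For the rational structure matrices of the twisted algebra of Avan and Ragoucy, we find all meromorphic scalar solutions of the reflection equation and of its dual. This is done in every dimension and without assuming invertibility. The solutions form five series and three exceptional families. The resulting Hamiltonians are shown to be completely integrable whenever one of the two solutions is symmetric, or neither has a zero diagonal entry.
\end{abstract}

\centerline{MSC: 81R12, 16T25, 39A70}
\centerline{Keywords: Integrable systems; Dynamical reflection algebras; Difference operators}

\section{Introduction}

Reflection algebras describe the boundary conditions that preserve quantum integrability \cite{Che,Skl}. They are instances of the quadratic exchange algebras of \cite{FM}. Their main use is the trace construction, which pairs a solution $K$ with a solution $K^+$ of a dual equation to produce commuting operators. When the structure matrices depend on a dynamical variable $q\in\mathfrak h^*$, the exchange relation is
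\begin{multline}\label{RE}
A_{12}(q)\,K_1(q-\eR h^{(2)})\,B_{12}(q)\,K_2(q+\eL h^{(1)})\\
=K_2(q-\eR h^{(1)})\,C_{12}(q)\,K_1(q+\eL h^{(2)})\,D_{12}(q).
\end{multline}
Here $h^{(j)}$ is the weight in the $j$-th auxiliary space, and the shift scale $\mu$ of \cite{AR} is set to $1$.

The values $(\eL,\eR)=(1,-1)$ and $(1,0)$ give the boundary dynamical algebra \cite{BPO} and the semi-dynamical algebra \cite{ACF}. Their commuting traces were built in \cite{NADR}. The twisted case $(1,1)$ is due to Avan and Ragoucy \cite{AR}. They stated a trace theorem for it \cite[Theorem 4.1]{AR}, referring for the proof to an analogous computation. They also gave three scalar solutions for rational structure matrices, and a Hamiltonian which they expected to be integrable.

To obtain integrable systems from such a theorem, one must know the solutions, the dual solutions, and whether there are enough independent integrals. The rational semi-dynamical solutions were classified by Avan and Rollet \cite{ARo}. The constant solutions of the non-dynamical twisted equation were classified recently by Algethami and Mudrov \cite{AM}. We know of no such result for the twisted dynamical equation. We prove three theorems.
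\begin{enumerate}
\item The traces commute for all $(\eL,\eR)$ and all braid dressings, without unitarity or crossing assumptions (Theorem \ref{th:trace}).
\item For the rational matrices of \cite{AR}, Theorem \ref{th:class} lists all scalar solutions. The same list gives all dual solutions (Lemma \ref{lem:dual}). The three solutions of \cite{AR} lie in two of its eight families.
\item The Hamiltonians are completely integrable for a class of pairs containing every pair in which one solution is symmetric, and every pair formed from the solutions of \cite{AR} for $n\ge3$ (Theorem \ref{th:int}).
\end{enumerate}
For the remaining pairs we obtain commuting traces, but we do not prove that a complete set of integrals exists. Our dual equation and our Hamiltonian differ from those printed in \cite{AR}; see Remark \ref{rk:dual} and section \ref{sec:ex}.

In section \ref{sec:words} we rewrite the algebra on words, as in face models. Section \ref{sec:trace} treats the traces, by the argument of \cite{Skl,NADR} put in braid form. Section \ref{sec:rat} reduces the rational equation to relations between monomials, and section \ref{sec:class} solves them. Integrability is proved in section \ref{sec:int}, and examples follow.

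\section{From matrices to words\label{sec:words}}

Let $V$ have a finite basis of weight vectors, indexed by $a$, with weights $e_a$. We write $M^{ab}_{cd}$ for the entry in row $(a,b)$ and column $(c,d)$, and $T^\nu$ for the shift $T^\nu f(q)=f(q+\nu)T^\nu$. As in \cite{AR}, we assume that $C_{12}=B_{21}$, that
\[
\eR[h^{(1)}+h^{(2)},A_{12}]=\eL[h^{(1)}+h^{(2)},D_{12}]=[\eL h^{(1)}-\eR h^{(2)},B_{12}]=0,
\]
and that the following Yang--Baxter equations hold, omitted arguments being $q$:
\begin{equation}\label{YB}
\begin{aligned}
A_{12}\,A_{13}(q-\eR h^{(2)})\,A_{23}&=A_{23}(q-\eR h^{(1)})\,A_{13}\,A_{12}(q-\eR h^{(3)}),\\
D_{12}(q+\eL h^{(3)})\,D_{13}\,D_{23}(q+\eL h^{(1)})&=D_{23}\,D_{13}(q+\eL h^{(2)})\,D_{12},\\
A_{12}\,C_{13}(q-\eR h^{(2)})\,C_{23}&=C_{23}(q-\eR h^{(1)})\,C_{13}\,A_{12}(q+\eL h^{(3)}),\\
D_{12}(q-\eR h^{(3)})\,B_{13}\,B_{23}(q+\eL h^{(1)})&=B_{23}\,B_{13}(q+\eL h^{(2)})\,D_{12}.
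\end{aligned}
\end{equation}

\begin{definition}
A left letter $a$ has weight $\eR e_a$, and a right letter $\bar a$ has weight $\eL e_a$. The weight $|w|$ of a word is the sum of the weights of its letters. A \emph{tensor} $f$ assigns an operator $f(w)=\hat f(w;q)\,T^{|w|}$ to each word with a given pattern of left and right letters. Tensors multiply by $(fg)(ww')=f(w)g(w')$. A weight-preserving matrix $\mathsf s$ on two letters acts at position $r$ by
\[
(\mathsf s_rf)(w\,xy\,w')=\sum_{x',y'}\mathsf s^{xy}_{x'y'}(q+|w|)\,f(w\,x'y'\,w'),\qquad w\text{ of length }r-1.
\]
\end{definition}

Operators at disjoint positions commute. An operator acting within one factor of a product $fg$ can be applied before multiplying. We put $k(a\bar b)=T^{\eR e_a}K_{ab}T^{\eL e_b}$ and
\begin{equation}\label{abd}
\sa^{ab}_{cd}(q)=A^{ba}_{cd}(q+\eR e_a+\eR e_b),\quad
\sbb^{a\bar b}_{\bar cd}(q)=B^{ca}_{bd}(q+\eR e_a),\quad
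\sd^{\bar a\bar b}_{\bar c\bar d}(q)=D^{dc}_{ab}(q).
\end{equation}
These matrices preserve weight, by the zero-weight conditions. Spectral parameters, if present, are colours attached to the letters. They are exchanged by $\sa,\sbb,\sd$, and $k^z$ has both letters of colour $z$.

\begin{lemma}\label{lem:words}
Equations (\ref{YB}) say that $\sa$ and $\sd$ obey the braid relation and that
\begin{equation}\label{nat}
\sa_1\sbb_2\sbb_1=\sbb_2\sbb_1\sa_2,\qquad \sd_2\sbb_1\sbb_2=\sbb_1\sbb_2\sd_1.
\end{equation}
Equation (\ref{RE}) says that
\begin{equation}\label{REw}
\sa_1\sbb_2(k^zk^{z'})=\sd_3\sbb_2(k^{z'}k^z).
\end{equation}
\end{lemma}

\begin{proof}
In each identity let $q'$ be $q$ plus the total weight of the left letters of the output word, and let $\mathcal P$ be the flip. The coefficient of $\sbb_2(k^zk^{z'})$ at $ab\bar c\bar d$ is the entry $M^{ab}_{cd}$ of
\[
M(z,z')=K_1(q'-\eR h^{(2)})B_{12}(q')K_2(q'+\eL h^{(1)}).
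\]
The operators $\sa_1$ and $\sd_3$ multiply it by $\mathcal PA(q')$ on the left and by $\mathcal PD(q')$ on the right. Since (\ref{RE}) reads $\mathcal PA\,M(z,z')=M(z',z)\,\mathcal PD$, we get (\ref{REw}).

Likewise $\sbb_2\sbb_1$ has matrix $C_{13}(q'-\eR h^{(2)})C_{23}(q')$, and $\sbb_1\sbb_2$ has matrix $B_{13}(q')B_{23}(q'+\eL h^{(1)})$. So (\ref{nat}) is the last two lines of (\ref{YB}). On three left letters, $\sa_1$ and $\sa_2$ are $(\mathcal PA)_{12}(q'-\eR h^{(3)})$ and $(\mathcal PA)_{23}(q')$. On three right letters, $\sd_1$ and $\sd_2$ multiply on the right by $(\mathcal PD)_{12}(q')$ and $(\mathcal PD)_{23}(q'+\eL h^{(1)})$. Their braid relations are the first two lines of (\ref{YB}).
\end{proof}

\section{Commuting traces\label{sec:trace}}

We assume that $\sa$ and $\sbb$ are invertible. A \emph{covector} $g$ assigns a function $g(w;q)$ to each word. Covectors multiply by $(gg')(ww';q)=g(w;q)g'(w';q+|w|)$. Tensors and covectors may take operator values, on two different quantum spaces. The pairing $\langle g,f\rangle=\sum_wg(w)f(w)$ obeys $\langle gg',ff'\rangle=\langle g,f\rangle\langle g',f'\rangle$. Operators act on covectors by $\langle g\,\mathsf s,f\rangle=\langle g,\mathsf sf\rangle$.

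Put $k_+(a\bar b;q)=K^+_{ab}(q+\eR e_a+\eL e_b)$. For $\eL=\eR=1$, the pairing $\langle k_+,k\rangle$ is the trace $\mathrm{Tr}\,(e^{\partial}Ke^{\partial}(K^{+})^t)$ of \cite{AR}. The \emph{dual equation} is
\begin{equation}\label{dual}
(k_+^{z'}k_+^{z})\,\sbb_2^{-1}\sa_1=(k_+^{z}k_+^{z'})\,\sbb_2^{-1}\sd_3.
\end{equation}
Let $\mathsf B$ be the product of operators $\sbb_r$ that moves all left letters to the left. The order of the moves does not matter, because two moves available at the same time are at disjoint positions. For $\zz=(z_1,\dots,z_m)$ put
\[
F_\zz=\mathsf B\,(k^{z_1}\cdots k^{z_m}),\qquad G_\zz=(k_+^{z_1}\cdots k_+^{z_m})\,\mathsf B^{-1},\qquad H_\zz(\sx)=\langle G_\zz,\sx F_\zz\rangle.
\]
The \emph{dressing} $\sx$ is any linear combination of products of the $\sa_r^{\pm1}$, $r<m$, that return the colours to the order $\zz$.

\begin{theorem}\label{th:trace}
Let $\eL,\eR$ be arbitrary, let $K$ obey (\ref{RE}), and let $K^+$ obey (\ref{dual}). Then
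\[
H_\zz(\sx\sy)=H_\zz(\sy\sx),\qquad H_\zz(\sx)\,H_{\tilde\zz}(\sy)=H_{(\zz,\tilde\zz)}(\sx\otimes\sy).
\]
All the operators $H_\zz(\sx)$, for all $m$, $\zz$ and $\sx$, commute with one another.
\end{theorem}

\begin{proof}
Begin the sorting with $\sbb_{2r}$. Then move the left letters $r,r+1$ as one block, and the right letters $r,r+1$ as another. This gives $\mathsf B=\mathsf B'\sbb_{2r}$, where by (\ref{nat})
\[
\sa_r\mathsf B'=\mathsf B'\sa_{2r-1},\qquad \sd_{m+r}\mathsf B'=\mathsf B'\sd_{2r+1}.
\]
Let $\zz'$ be $\zz$ with $z_r$ and $z_{r+1}$ exchanged. Equations (\ref{REw}) and (\ref{dual}) now give $\sa_rF_\zz=\sd_{m+r}F_{\zz'}$ and $G_{\zz'}\sa_r=G_\zz\sd_{m+r}$. A braid $\sx$ on the left letters, from the colours $\zz'$ to $\zz$, commutes with $\sd_{m+r}$. Hence
\[
H_\zz(\sx\sa_r)=\langle G_\zz,\sd_{m+r}\,\sx F_{\zz'}\rangle=H_{\zz'}(\sa_r\sx).
\]
So $H$ is invariant under conjugation by braids, which proves the first identity.

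Next, $F_{(\zz,\tilde\zz)}=\mathsf B''(F_\zz F_{\tilde\zz})$ and $G_{(\zz,\tilde\zz)}=(G_\zz G_{\tilde\zz})(\mathsf B'')^{-1}$, where $\mathsf B''$ moves the second left block across the first right block. By (\ref{nat}), $(\sx\otimes\sy)F_{(\zz,\tilde\zz)}=\mathsf B''\big((\sx F_\zz)(\sy F_{\tilde\zz})\big)$. This proves the second identity. Finally, $\sx\otimes\sy$ and $\sy\otimes\sx$ are conjugate under the braid that exchanges the two blocks.
\end{proof}

The projection on irreducible representations, left aside in \cite[section 5]{AR}, follows for the traces.

\begin{corollary}
Suppose that there is no spectral parameter and that $A_{12}A_{21}=1$. Let $H_\lambda$ be the trace dressed by a primitive idempotent of the symmetric group, of shape $\lambda$. Then $H_\lambda$ depends only on $\lambda$, and the $H_\lambda$ multiply like Schur functions.
\end{corollary}

\begin{proof}
Primitive idempotents of the same shape are conjugate. The tensor product of two of them is a sum of primitive idempotents with Littlewood--Richardson multiplicities.
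\end{proof}

\begin{rmk}\label{rk:dual}
If $\sd$ is invertible, (\ref{REw}) gives
\[
[H_z(1),H_{z'}(1)]=\big\langle k_+^zk_+^{z'}-(k_+^{z'}k_+^z)\,\sbb_2^{-1}\sd_3^{-1}\sa_1\sbb_2\,,\ k^zk^{z'}\big\rangle,
\]
and (\ref{dual}) is exactly the vanishing of the covector on the right. Note that $B$ is inverted \emph{after} the shift in (\ref{abd}). The dual equation printed in \cite{AR} inverts $B^{t_2}$ without this shift, which is a different operation. In section \ref{sec:rat}, for instance, $\sbb$ is an involution, whereas $B^{t_2}$ has blocks of determinant $(q_{ab}^2+1)/(q_{ab}^2-1)$.
\end{rmk}

\section{The rational structure matrices\label{sec:rat}}

From now on $\eL=\eR=1$, $V=\CC^n$, and there is no spectral parameter. We write $q_{ab}=q_a-q_b$ and $T_a=T^{e_a}$, and $\cF$ is the field of meromorphic functions of $q\in\CC^n$. The structure matrices are
\begin{gather*}
A=1+\sum_{i\ne j}\frac{E_{ij}\otimes E_{ji}-E_{ii}\otimes E_{jj}}{q_{ij}},\qquad
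B=1+\sum_{i\ne j}\frac{E_{ji}\otimes E_{ji}-E_{ii}\otimes E_{jj}}{q_{ij}+1},\\
D=1+\sum_{i\ne j}\frac{E_{ij}\otimes E_{ji}-E_{jj}\otimes E_{ii}}{q_{ij}}.
\end{gather*}
This $D$ is the one prescribed by \cite[Theorem 3.3]{AR}. The display in section 7 of that paper has $E_{ii}\otimes E_{jj}$ in the last term.

We drop the bars on letters. The \emph{contents} of a word $a_1\dots a_m$ are $c_r=q_{a_r}+\#\{s<r:a_s=a_r\}$. Substitution in (\ref{abd}) shows that $\sa_r,\sbb_r,\sd_r$ all equal
\begin{equation}\label{s}
s_r=\sigma_r+\frac1{c_{r+1}-c_r}(1-\sigma_r),
\end{equation}
where $\sigma_r$ exchanges the letters $r$ and $r+1$. A polynomial $p(c_1,\dots,c_m)$ over $\cF$ defines a tensor $w\mapsto p(c(w))T^{|w|}$. On such tensors $s_r$ acts by the same formula, with $\sigma_r$ exchanging $c_r$ and $c_{r+1}$. (If $a_r=a_{r+1}$, then $c_{r+1}-c_r=1$ and both actions are trivial.) This is the polynomial representation of the graded Hecke algebra \cite{Lus}. The $s_r$ therefore define an action of the symmetric group, and $s_rc_r=c_{r+1}s_r-1$.

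Let $\tau_{l,m}$ be the permutation that moves the first $l$ positions past the next $m$. Tensors $f,g$ of lengths $l,m$ are \emph{compatible} if $\tau_{l,m}(fg)=gf$. This relation is symmetric. It is preserved by $\CC$-linear combinations, products and permutations. Equation (\ref{REw}) says that $k$ is compatible with itself, since $\tau:=\tau_{2,2}=s_2s_3s_1s_2$.

Split $k=S+\Omega$, with $s_1S=S$ and $s_1\Omega=-\Omega$. Explicitly,
\begin{equation}\label{split}
T_aK_{ab}T_b=k(ab)=S_{ab}+(q_{ba}-1)\,\omega_{ab},\qquad S_{ab}=S_{ba},\quad\omega_{ab}=\omega_{ba},\quad\omega_{aa}=0.
\end{equation}
We call $k$ \emph{symmetric} if $\Omega=0$. Since $\tau s_1=s_3\tau$, the reflection equation is equivalent to
\begin{equation}\label{three}
\tau(SS)=SS,\qquad\tau(\Omega\Omega)=\Omega\Omega,\qquad\tau(S\Omega)=\Omega S.
\end{equation}
Put $\Lambda_m=\prod_{1\le r<s\le m}(c_s-c_r-1)$, with $\Lambda_1=1$. Then $s_r\Lambda_m=-\Lambda_m$.

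\begin{lemma}\label{lem:poly}
(a) The tensors of a given weight form a representation of the symmetric group over $\cF$. It is isomorphic to the permutation representation on the words of that weight.

(b) If $\Phi(c_1,\dots,c_l)$ has degree at most $m$ in each variable, then
\begin{equation}\label{key}
\tau_{l,m}\big[\Phi\,\Lambda_m(c_{l+1},\dots,c_{l+m})\big]=\Lambda_m(c_1,\dots,c_m)\,\Phi(c_{m+1}-1,\dots,c_{m+l}-1).
\end{equation}
In particular, the $\Lambda_m$ are all compatible with one another.
\end{lemma}

\begin{proof}
(a) The trace of a permutation is an integer. It is also a rational function of $q$, and $s_r\to\sigma_r$ as the $q_{ab}$ tend to infinity.

(b) We may move one variable at a time, so let $l=1$ and $f_j=\tau_{1,m}[c_1^j\Lambda_m]$. This polynomial is antisymmetric in the first $m$ positions. A nonzero antisymmetric polynomial in $m$ variables has degree at least $\binom m2$, because its top-degree part is alternating. So $f_0=\Lambda_m(c_1,\dots,c_m)$, as the two have the same top-degree part. The relation $s_rc_r=c_{r+1}s_r-1$ gives
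\[
f_{j+1}=(c_{m+1}-1)f_j+\Big(1-\sum_{r=1}^m(r,m+1)\Big)f_j.
\]
The last term is antisymmetric in $m+1$ positions and has degree at most $j+\binom m2$. It therefore vanishes for $j<m$.
\end{proof}

A \emph{monomial} is an operator $fT^\nu$ with $f\in\cF$ nonzero. Monomials form a group, and we write $X/Y$ for $XY^{-1}$. Put $u_{ab|cd}=\half(q_a+q_b-q_c-q_d)$.

\begin{lemma}\label{lem:rel}
Let $a,b,c,d$ be distinct, and put $x=q_{ba}$, $y=q_{ca}$, $z=q_{cb}$. Every scalar solution obeys the following relations.
\begin{itemize}
\item[\rm(S1)] $S_{aa}$ commutes with $S_{ab}$.
\item[\rm(S2)] For some operator $\Delta$, \ $S_{aa}S_{bb}=S_{ab}^2-(x-1)^2\Delta$ and $S_{bb}S_{aa}=S_{ab}^2-(x+1)^2\Delta$.
\item[\rm(S3)] For some operator $\Xi$, \ $S_{ac}S_{ab}=S_{ab}S_{ac}-z\,\Xi$ and
\[
S_{aa}S_{bc}=S_{ab}S_{ac}-(x-1)(y-2)\,\Xi,\qquad S_{bc}S_{aa}=S_{ab}S_{ac}-(x+1)y\,\Xi.
\]
\item[\rm(A1)] $\omega_{ab}$ commutes with $\omega_{ac}$.
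\item[\rm(A2)] For all orderings of $Q=\{a,b,c,d\}$, \ $\omega_{ab}\omega_{cd}=p_Q(u_{ab|cd})Z_Q$. Here $Z_Q$ is a monomial, and $p_Q\in\cF[t]$ is zero or monic of degree at most $4$, with $p_Q(-1-t)=p_Q(t)$.
\item[\rm(M1)] $\omega_{ab}$ commutes with $S_{aa}$ and $S_{ab}$.
\item[\rm(M2)] There are a monomial $Z$ and $\phi\in\cF[t]$, zero or monic of degree at most $2$, such that
\[
\begin{array}{lll}
S_{ab}\omega_{ac}=\phi(q_b)Z,& S_{ac}\omega_{ab}=\phi(q_c)Z,& S_{aa}\omega_{bc}=\phi(q_a+1)Z,\\
\omega_{ac}S_{ab}=\phi(q_b-1)Z,&\omega_{ab}S_{ac}=\phi(q_c-1)Z,&\omega_{bc}S_{aa}=\phi(q_a-1)Z.
\end{array}
\]
\end{itemize}
Conversely, {\rm(S1)}, {\rm(S2)} and {\rm(M1)} are equivalent to the equations (\ref{three}) for $SS$ and $S\Omega$ in the weights with two distinct letters. Relations {\rm(A1)} and {\rm(A2)} are equivalent to $\tau(\Omega\Omega)=\Omega\Omega$.
\end{lemma}

\begin{proof}
Fix a weight. Symmetric polynomials in $c_1,\dots,c_4$ are then scalars. Put $u=\half(c_1+c_2-c_3-c_4)$, so that $c_1c_2+c_3c_4=u^2+\text{scalar}$. By Lemma \ref{lem:poly}(a), the $\tau$-invariant tensors with the symmetry of $SS$ form a space whose dimension is the number of unordered products $S_{\bullet\bullet}S_{\bullet\bullet}$ of that weight. The same holds for $\Omega\Omega$.

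Using (\ref{key}) twice with $m=1$ gives $\tau(c_1c_2)=(c_3-2)(c_4-2)$. The sum of these two polynomials is invariant, and so therefore is $(u+1)^2$. In the weights with a repeated letter the dimension is at most $2$, and the invariants are spanned by $1$ and $(u+1)^2$. Evaluating on words gives (S1)--(S3).

Next, $\Omega\Omega(abcd)=(c_2-c_1-1)(c_4-c_3-1)\,\omega_{ab}\omega_{cd}$. We remove this prefactor. By (\ref{key}) with $m=2$, the polynomials $1$ and $c_1c_2+(c_3-1)(c_4-1)$ give invariants, and hence so does $\zeta=u(u+1)$. A third invariant is $\Lambda_4$. Let $v=\half(c_1+c_3-c_2-c_4)$ and $w=\half(c_1+c_4-c_2-c_3)$. Then $\Lambda_4$ gives
\[
\big((u+1)^2-v^2\big)\big((u+1)^2-w^2\big)=(2\zeta+1)^2-\zeta^2-(2\zeta+1)(u^2+v^2+w^2)+(u^2v^2+u^2w^2+v^2w^2),
\]
which is a quadratic polynomial in $\zeta$ with scalar coefficients. The dimension is $3$ for four distinct letters, and at most $1$ otherwise. This proves (A1) and (A2).

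In the weights with two distinct letters, $S\Omega$ is a multiple of $\Lambda_2(c_3,c_4)$, and (\ref{key}) gives (M1). In weight $2e_a+e_b+e_c$, define $\phi$ and $Z$ by interpolation from the first row of (M2). Then $S\Omega=[\phi(c_1)+\phi(c_2)-\phi(q_a)]\Lambda_2(c_3,c_4)Z$, and (\ref{key}) gives the second row.
\end{proof}

\section{Explicit realizations: all scalar solutions\label{sec:class}}

For a set $Q$ of letters, let $L_Q$ be the lattice of vectors of $\ZZ^Q$ with even sum, and let $\cK_Q\subset\cF$ be the field of $L_Q$-periodic functions. The $q_a$, $a\in Q$, are algebraically independent over $\cK_Q$.

\begin{definition}
Let $L$ be the lattice spanned by the weights of the nonzero components $S_{ab},\omega_{ab}$ of a solution. A \emph{gauge transformation} replaces each $T^\nu$, $\nu\in L$, by a monomial $g_\nu T^\nu$, where $\nu\mapsto g_\nu T^\nu$ is a group homomorphism.
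\end{definition}

Such a map is an automorphism that fixes functions, so it sends solutions to solutions. Conjugation by a function is an example.

\begin{theorem}\label{th:class}
Up to gauge transformations and relabelling, the nonzero meromorphic scalar solutions of (\ref{RE}) are given by (\ref{split}) and the following list. All indices run over a subset $N\subset\{1,\dots,n\}$, and the components not listed vanish. We put $\chi_P=\sum_{j\in P}q_j-\half\sum_{j\in N}q_j$. The parameters $\alpha,\beta,\gamma$ and the coefficients of the polynomials $G,p,E$ lie in $\cK_N$.
\begin{itemize}
\item[\rm(O)] $S_{aa}=\prod_{j\ne a}(q_{aj}+1)\,T_a^2$.
\item[\rm(Spin)] $S_{ab}=\dfrac1{2(q_{ab}-\delta_{ab})+1}\,y_ay_b$, where $y_a=\Big(\prod_{j>a}e^{i\pi q_j}(2q_{aj}+1)\Big)T_a$.
\item[\rm(W)] $S_{ab}=\big(\alpha+\beta(q_a+q_b+\delta_{ab}-\sum_jq_j)\big)T_aT_b$, and $\omega_{ab}=\gamma\,T_aT_b$ for $a\ne b$.
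\item[\rm(Sp)] $N=I\sqcup J$, and $\omega_{ij}=\prod_{l\in I\setminus\{i\}}q_{jl}(q_{jl}+1)\,T_iT_j$ for $i\in I$, $j\in J$. Either $S=0$, or $S_{il}=T_iT_l$ for all $i,l\in I$.
\item[\rm(Alt)] $\omega_{ab}=G(\chi_{ab})\,T_aT_b$ for $a\ne b$, with $\deg G\le2$.
\item[\rm(X2)] $N=\{1,2\}$, $S_{11}=T_1^2$, $S_{12}=\beta T_1T_2$, $S_{22}=\big(\beta^2-\alpha(q_{21}+1)^2\big)T_2^2$, and $\omega_{12}=\gamma T_1T_2$.
\item[\rm(X4)] $N=\{1,2,3,4\}$. For $\{b,c,d\}=\{2,3,4\}$, \ $\omega_{1b}=T_1T_b$ and $\omega_{cd}=p(u_{cd|1b})T_cT_d$, with $\deg p\le4$ and $p(-1-t)=p(t)$.
\item[\rm(X6)] $N=\{1,\dots,6\}$. For $a\ne b$,
\[
\omega_{ab}=G(\chi_{ab})\prod_{P\supset\{1,a,b\},\ |P|=3}E(\chi_P+\half)\;T_aT_b,
\]
with $E(-t)=\pm E(t)$ and $\deg G+\deg E\le2$.
\end{itemize}
\end{theorem}

The families may overlap. The rest of this section is the proof. We write $g(t)=t(t+1)$, so that $g(t-1)=g(-t)$.

\subsection{The listed matrices are solutions}

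For (O) and (X2), only weights with at most two distinct letters occur. Relations (S1), (S2), (M1) hold by inspection.

For (W), $S=\alpha+\beta(c_1+c_2-\sum_jq_j)$ and $\Omega=\gamma\Lambda_2$. In each weight $SS=(\ell+\beta u)(\ell-\beta u-2\beta)$ with $\ell$ a scalar, and this is affine in $(u+1)^2$. The two other equations (\ref{three}) follow from (\ref{key}).

For (Spin), put $\theta_{rs}=2(c_r-c_s)+1$. The $y_a$ obey $(2q_{ab}+1)^{-1}y_ay_b=(2q_{ba}+1)^{-1}y_by_a$. So $S_{ab}=S_{ba}$, and $\prod_{r<s}\theta_{rs}^{-1}\cdot y_{a_1}\cdots y_{a_m}$ depends only on the weight of the word. In each weight, $SS$ is therefore a multiple of $\Pi=\xi\eta vw$, where $(\xi,\eta,v,w)=(\theta_{13},\theta_{24},\theta_{14},\theta_{23})$. Put $\rho(t)=t^2-t-2$. Using $\xi+\eta=v+w$, formula (\ref{s}) gives
\begin{align*}
s_2\Pi&=-(w+2)\,\xi\eta v+\rho(w)\,v(v+1),\\
s_1s_2\Pi&=-\Pi+\rho(\xi)\rho(\eta)+2v\,(\xi\eta-w^2+v+3w+1).
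\end{align*}
The substitution $c_r\mapsto-c_{5-r}$ exchanges $s_1$ with $s_3$ and $\xi$ with $\eta$, and it fixes $s_2,v,w$. The last expression is symmetric in $\xi,\eta$. Hence $s_1s_2\Pi=s_3s_2\Pi$, as required.

For (Sp), (A1) holds by inspection. Let $i,l\in I$ and $j,j'\in J$, and put $u=u_{il|jj'}$ and $t=u_{ij|lj'}$. Up to a factor depending only on the four letters,
\[
\omega_{ij}\omega_{lj'}=g(q_{jl})\,g(q_{ij'})=\big(g(t)-g(u)\big)\big(g(t)-g(-u)\big).
\]
This polynomial in $t$ is even in $u$ and vanishes at $t=\pm u$, which gives (A2). Now let $\mathsf e$ be the one-letter tensor equal to $T_i$ on $I$ and to $0$ on $J$. It is compatible with itself. In each weight where the products are nonzero, $\mathsf e\Omega=\phi(c_1)\Lambda_2$ and $\Omega\mathsf e=\Lambda_2\,\phi(c_3-1)$. Here $\phi$ is constant in weight $2e_i+e_j$, and $\phi(t)$ is proportional to $g(t-q_j)$ in weight $e_i+e_l+e_j$. By (\ref{key}), $\mathsf e$ is compatible with $\Omega$. So $\mathsf e\mathsf e+\Omega$ is a solution.

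For (Alt), (A1) holds because the shift by $e_a+e_c$ fixes $\chi_{ab}$. The coefficient of $\omega_{ab}\omega_{cd}$ is $G(\ell+u)G(\ell-u-1)$, where $u=u_{ab|cd}$ and $\ell$ depends only on $Q$. This gives (A2). The check of (X4) is the same.

For (X6) it remains to examine the factors $E$. If the pairs $ab$ and $ac$ both lie in $P$, then $P$ contributes $E(\chi_P+\half)E(\chi_P+\frac32)$ in either order. If only one does, the shift by the other fixes $\chi_P$. This gives (A1). For (A2), let $N\setminus Q=\{j,j'\}$. A set $P\subset Q$ contributes the same factor to all six products. Otherwise $P$ contributes to $\omega_{ab}\omega_{cd}$ the factor $E(\chi_P+\half)$ if $P\cap Q=\{a,b\}$, and the factor $E(\chi_P-\half)=\pm E(\chi_{N\setminus P}+\half)$ if $P\cap Q=\{c,d\}$. The total is
\[
\pm E(u+\half+\half q_{jj'})\,E(u+\half-\half q_{jj'}).
\]
The number of sign changes is even if $1\in Q$, and equals one if $1\notin Q$. So the sign depends only on $Q$. The product is invariant under $u\mapsto-1-u$, which gives (A2).

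\subsection{A criterion for gauge equivalence}

\begin{lemma}\label{lem:gauge}
Let two solutions have the same nonzero components, and choose components whose weights form a basis of $L$. Suppose that their group commutators are the same in both solutions. Suppose also that the other components are obtained from them successively by relations $X_1X_2=r\,X_3X_4$, $r\in\cF$, that are the same in both solutions. Then the solutions are gauge equivalent.
\end{lemma}

\begin{proof}
Let $g_\nu$ be the ratio of the two basis components of weight $\nu$. Equality of commutators says that the $g_\nu T^\nu$ commute. They define a gauge transformation, which matches the basis components and preserves the relations.
\end{proof}

By (\ref{three}), $S$ and $\Omega$ are each solutions. We classify them separately and then combine them.

\subsection{Symmetric solutions}\label{sec:sym}

Let $S\neq0$ and $I=\{a:S_{aa}\ne0\}$. By (S2), $S_{ab}\ne0$ implies $a,b\in I$. If two of the four products in (S3) vanish, then all four do. So $S_{ab}S_{ac}\ne0$ if and only if $S_{aa}S_{bc}\ne0$. It follows that either $S$ is diagonal, or $S_{ab}\neq0$ for all $a,b\in I$. In the diagonal case (S2) fixes the commutators, and Lemma \ref{lem:gauge} gives (O).

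The operator $\Delta$ commutes with $S_{ab}$ and $\omega_{ab}$, by (S1) and (M1). It also commutes with $S_{aa}$, as one sees by expanding $S_{aa}S_{bb}S_{aa}$ in two ways with (S2). This settles all solutions on two letters with $S\ne0$, symmetric or not. Indeed, let $S_{11}\ne0$ and suppose that the solution is not diagonal. Choose the gauge in which $S_{11}=T_1^2$ and one of $S_{12},\omega_{12}$ equals $T_1T_2$. Then $S_{12},\omega_{12},\Delta$ have periodic coefficients, and we get (X2).

Now let $S$ be non-diagonal with $|I|\ge3$, and fix $a,b,c\in I$. Put
\[
U=S_{ab},\qquad V=S_{ac},\qquad\Delta=\kappa U^2,\qquad\Xi=\eta\,UV.
\]
Then $\kappa=\kappa_{ab}=\kappa_{ba}$ lies in $\cK_{ab}$. Exchanging $a$ and $b$ in (S3) gives, for some $\Xi'$,
\[
S_{bc}U=US_{bc}-y\,\Xi',\quad S_{bb}V=US_{bc}+(x+1)(z-2)\Xi',\quad VS_{bb}=US_{bc}+(x-1)z\,\Xi'.
\]
Multiply these on the left by $S_{aa}$, and eliminate $S_{aa}S_{bb}$, $S_{aa}S_{bc}$ and $VU$ with (S1)--(S3). The first becomes $S_{aa}\Xi'=(x-1)\Xi U-(x-2)U\Xi$. The other two then become
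\[
\Delta V=(z-1)U\Xi-(z-2)\Xi U,\qquad V\Delta=(z+1)U\Xi-z\,\Xi U.
\]
Put $\eta^+=\eta(q+e_a+e_b)$, $\kappa'=\kappa(q+e_a+e_c)$ and $\zeta=\Xi U/(U^2V)=\eta\,(1-(z-1)\eta^+)$. Dividing by $U^2V$ gives
\begin{equation}\label{ric}
\kappa=(z-1)\eta^+-(z-2)\zeta,\qquad\kappa'\big(1-(z-1)\eta^+-z\zeta\big)=(z+1)\eta^+-z\zeta.
\end{equation}
Eliminating $\zeta$ and undoing the shift, we obtain
\begin{equation}\label{eta}
2(1-\kappa'z^2)\,\eta=\kappa(1-\kappa')(z+1)-\kappa'(z-1).
\end{equation}
If $\kappa=0$, then $\eta=0$. Otherwise $\eta$ is a rational function of $z$ over $\cK_{ab}$, and $z\eta$ has a limit $\lambda\in\cK_{ab}$ as $z\to\infty$. In this limit the first equation (\ref{ric}) gives $\kappa=\lambda-\lambda(1-\lambda)=\lambda^2$. With $\sigma=1/\lambda$, equation (\ref{eta}) now gives
\begin{equation}\label{sig}
\kappa=\sigma^{-2},\qquad\kappa'=(\sigma-1)^{-2},\qquad\eta=\frac1{\sigma(\sigma+z-1)}.
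\end{equation}
The function $\sigma=\sigma_{ab}=\half(1+1/\kappa-1/\kappa')$ is symmetric in $a,b$, because $e_a-e_b\in L_{ab}$. For the moment it may depend on $c$.

Since $\Xi$ is symmetric in $b,c$, we have $\kappa_{ab}=0$ if and only if $\kappa_{ac}=0$. In the nonzero case, $VU=UV-z\Xi$ gives $\sigma_{ac}(\sigma_{ac}-z-1)=(\sigma+z)(\sigma-1)$. Hence
\[
\sigma_{ac}=\sigma_{ab}+q_{cb}\qquad\text{or}\qquad\sigma_{ac}=1-\sigma_{ab}.
\]
In the second case $\sigma_{ab}\in\cK_{ac}$, so $\kappa'=\kappa$ and $\sigma_{ab}=\sigma_{ac}=\half$. Then $\sigma_{bc}=\half$ too, since $\half+q_{ca}\notin\cK_{bc}$. Each triple is therefore in one of three classes:
\begin{itemize}
\item[(i)] all its $\kappa$ and $\eta$ vanish;
\item[(ii)] all its $\sigma$ equal $\half$;
\item[(iii)] $\sigma_{ab}=q_a+q_b-\Sigma_{abc}$ for its three pairs, with one function $\Sigma_{abc}$.
\end{itemize}
In these classes $\kappa_{ab}$ is respectively $0$, $4$, or non-constant. So all triples of $I$ are in the same class.

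In class (iii) we claim that $\Sigma_{abc}$ does not depend on the triple. Comparing the two expressions for $\kappa_{ab}$ gives $\Sigma_{abc}=\Sigma_{abd}$ or $\Sigma_{abc}+\Sigma_{abd}=2(q_a+q_b)$. If two of the four functions on $\{a,b,c,d\}$ agree, then all four do. If none agree, then $\Sigma_{abc}=q_a+q_b+q_c-q_d$ for all orderings. To exclude this, note that (S3) and (\ref{sig}) give
\begin{equation}\label{ratios}
\frac{S_{ac}S_{ab}}{S_{ab}S_{ac}}=\frac{\sigma_{ac}(\sigma_{ab}-1)}{\sigma_{ab}(\sigma_{ac}-1)},\qquad
\frac{S_{bc}S_{aa}}{S_{ab}S_{ac}}=\frac{\sigma_{bc}(2q_a-1-\Sigma_{abc})}{\sigma_{ab}(\sigma_{ac}-1)}.
\end{equation}
Use these to express $S_{ab}S_{dd}S_{cd}$ and $S_{ac}S_{dd}S_{bd}$ as multiples of $S_{ad}S_{bd}S_{cd}$. By (S1), the result is
\[
\frac{S_{ab}S_{cd}}{S_{ac}S_{bd}}=-\frac{q_{ab}\,q_{cd}\,(2u_{ab|cd}+1)}{q_{ac}\,q_{bd}\,(2u_{ac|bd}+1)}\qquad\text{for all orderings.}
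\]
This ratio equals $-1$ on $q_b=q_c$. So, with $Y=s_2(SS)$, the function $Y(abcd)/(S_{ab}S_{cd})$ has a pole there. The functions $Y(bacd)/(S_{ab}S_{cd})$ and $Y(abdc)/(S_{ab}S_{cd})$ have none. This contradicts the equation $s_1Y=s_3Y$ at the word $abcd$, in which $Y(abcd)$ has coefficient $1/q_{ba}-1/q_{dc}$. The claim follows.

The common function $\Sigma$ differs from $\sum_{j\in I}q_j$ by an element of every $\cK_{ab}$, hence of $\cK_I$. So the functions $\kappa,\eta$ in classes (i) and (iii) are those of (W), with $\beta=0$ and $\beta=1$ respectively. In class (ii) they are those of (Spin), for which
\begin{equation}\label{spinratio}
\frac{S_{ac}S_{ab}}{S_{ab}S_{ac}}=\frac{1+2q_{cb}}{1-2q_{cb}}.
\end{equation}
Lemma \ref{lem:gauge}, with the basis $S_{ab}$ for fixed $a$ and all $b\in I$, completes the symmetric case.

\subsection{Antisymmetric solutions}

Let $S=0$. Call $ab$ an \emph{edge} if $\omega_{ab}\ne0$, and let $N$ be the set of letters lying on an edge. In (A2), $p_Q$ is a polynomial of degree at most $2$ in $g(t)$, and the six values $g(u_{ab|cd})$ are distinct. We draw two consequences.

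First, four letters never carry exactly one perfect matching, since $p_Q$ would then have too many zeros. If $a\in N$ were joined to neither end of an edge $bc$, a neighbour $d$ of $a$ would give such a configuration. So the graph is complete multipartite.

Second, if $cd$ is an edge, then $\omega_{cd}$ commutes with the four products from the other two matchings, and with their arguments $u$. By interpolation, the coefficients of $p_Q$ are invariant under the shift by $e_c+e_d$.

If $ab$ is not an edge and $p_Q\neq0$, then $p_Q(t)=g(t-u)g(t+u)$ with $u=u_{ab|cd}$. This is not invariant under $e_c+e_d$, so $cd$ is not an edge either. Hence the graph is complete bipartite or complete.

In the bipartite case every $p_Q$ has just been determined. Lemma \ref{lem:gauge}, with the edges at one vertex of each side as basis, gives (Sp).

In the complete case $p_Q\in\cK_Q[t]$ for all $Q$. The $p_Q$ determine the solution up to gauge, by Lemma \ref{lem:gauge} with the basis $\omega_{23}$ and $\omega_{1b}$, $b\ne1$. This gives (Alt) with $G=1$ for $|N|=3$, and (X4) for $|N|=4$. It remains to find the $p_Q$ when $|N|\ge5$.

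Let $Q=\{a,b,c,d\}$, $j\notin Q$ and $Q'=\{a,j,c,d\}$. Conjugate $\omega_{cd}\omega_{ab}=p_Q(u_{ab|cd}-1)Z_Q$ by $\omega_{aj}$. This gives
\begin{equation}\label{five}
\Gamma:=\frac{\omega_{aj}Z_Q}{Z_Q\,\omega_{aj}}=\frac{p_{Q'}(u_{aj|cd})}{p_{Q'}(u_{aj|cd}-1)}\cdot\frac{p_Q(u_{ab|cd}-1)}{\tilde p_Q(u_{ab|cd}-\half)},
\end{equation}
where $\tilde p_Q$ is $p_Q$ with its coefficients shifted by $e_a+e_j$. The right side is invariant under $e_a+e_c$ and $e_a+e_d$. Since $\Gamma$ does not depend on the order of $b,c,d$, it is invariant under $e_a+e_b$ as well.

\paragraph{The roots of $p_Q$ are affine in $q$.}
The function $\Gamma$ is rational in $t=\half(q_a-q_b-q_c-q_d)$, with $2e_a$-periodic coefficients. The three shifts above fix $t$, so these coefficients lie in $\cK_Q$. We have $u_{ab|cd}=t+q_b$ and $u_{aj|cd}=t+\half(q_b+q_j)$. So the monic polynomial $r(t)=p_{Q'}(t+\half(q_b+q_j))$ obeys
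\[
r(t)/r(t-1)=R_1(t)\,R_2(t+q_b),\qquad R_1,R_2\in\cK_Q(t),\quad R_i(\infty)=1.
\]
Every root of $r$ differs by an integer from a zero or pole of this ratio, and $q_b$ is transcendental over $\cK_Q$. Hence $r(t)=r_1(t)\,r_2(t+q_b)$, where $r_1,r_2$ are monic over the algebraic closure of $\cK_Q$ and $r_i(t)/r_i(t-1)=R_i(t)$. A monic polynomial is determined by this ratio, so $r_i\in\cK_Q[t]$.

Note that $q_j\in\cK_Q$. So the coefficients of $p_{Q'}$ are polynomials in $q_b$ over $\cK_Q$, and a power of the difference operator with step $e_a+e_b$ annihilates them. This holds for every $b\notin Q'$, and the coefficients are $L_{Q'}$-periodic. By Newton's interpolation formula they are polynomials over $\cK_N$ in the variables $q_b$, $b\notin Q'$. The factorization of $r$ shows that every root of $p_{Q'}$, as an algebraic function of these variables, has all partial derivatives equal to $\pm\half$. Therefore, for any four letters,
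\begin{equation}\label{fact}
p_Q(u_{ab|cd})=\prod_{P,\alpha}\big(\chi_P+\half+\alpha\big)^{m_{ab|cd}(P,\alpha)}.
\end{equation}
Here $P\subset N$ contains $a,b$ but neither $c$ nor $d$, and $\alpha$ is algebraic over $\cK_N$.

\paragraph{The multiplicities depend only on $|P|$ and $\alpha$.}
The symmetry of $p_Q$ gives $m_{ab|cd}(P,\alpha)=m_{cd|ab}(N\setminus P,-\alpha)$. Insert (\ref{fact}) in (\ref{five}). A set $P$ containing $a,b,j$ contributes
\[
\prod_\alpha\Big(\frac{\chi_P+\alpha+\half}{\chi_P+\alpha-\half}\Big)^{m_{aj|cd}(P,\alpha)-m_{ab|cd}(P,\alpha)}.
\]
The shift by $e_a+e_b$ adds $1$ to $\chi_P$ and fixes $\Gamma$, so this product equals $1$. As only finitely many exponents are nonzero, they all vanish. Thus $m_{ab|cd}(P,\alpha)$ does not depend on the pair $ab$ in $P$. By symmetry it does not depend on the pair $cd$ outside $P$.

The same polynomial $p_Q$ serves for $ab|cd$ and for $ac|bd$. So the multiplicity is unchanged when $b\in P$ is exchanged with $c\notin P$. It is therefore a function $m(l,\alpha)$ of $l=|P|$ and $\alpha$, and
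\[
m(l,\alpha)=m(|N|-l,-\alpha),\qquad\deg p_Q=\sum_{l,\alpha}m(l,\alpha)\binom{|N|-4}{l-2}\le4.
\]
If $|N|\ge7$, any $l$ with $3\le l\le|N|-3$ would contribute at least $6$, counting the term for $|N|-l$ when it is different. So only $l=2$ and $l=|N|-2$ occur, together with $l=3$ when $|N|=6$. Put
\[
G(t)=\prod_\alpha(t+\half+\alpha)^{m(2,\alpha)},\qquad\text{and for }|N|=6,\quad E(t)=\prod_\alpha(t+\alpha)^{m(3,\alpha)}.
\]
These polynomials are Galois invariant, so their coefficients lie in $\cK_N$. They obey the conditions of (Alt) or (X6), and that solution has the $p_Q$ given by (\ref{fact}).

\subsection{Mixed solutions}

Let $S$ and $\Omega$ both be nonzero, with $I$ as in section \ref{sec:sym}. Let $N$ be the set of letters that occur in $k$. The case $|N|=2$ has been treated, so let $|N|\ge3$. By (M2),
\begin{equation}\label{rule}
\text{it is impossible that exactly one of }S_{ab}\omega_{ac},\ S_{ac}\omega_{ab},\ S_{aa}\omega_{bc}\text{ is nonzero.}
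\end{equation}

Suppose that $S$ is diagonal. By (\ref{rule}) every edge contains $I$, so $I=\{a\}$ and the graph is a star. All components commute and have independent weights. This is (Sp) with $|I|=1$.

From now on $|I|\ge2$, and $S_{ab}\ne0$ for all $a,b\in I$. We shall use the following observation. Let $a,b\in I$, let $ac$ and $bc$ be edges, and suppose that $S_{ac}\omega_{ab}=S_{bc}\omega_{ab}=0$. Then $\phi(t)=g(t-q_c)$ in (M2), so
\begin{equation}\label{star}
S_{aa}\omega_{bc}=\frac{g(q_{ac}+1)}{g(q_{bc})}\,S_{ab}\omega_{ac},
\end{equation}
and likewise with $a$ and $b$ exchanged. Applying both relations gives $S_{aa}S_{bb}\omega_{ac}=S_{ab}^2\omega_{ac}$. Hence $\kappa_{ab}=0$, and all components of $S$ commute.

\paragraph{The case $J=N\setminus I\neq\emptyset$.}
By (\ref{rule}) there is no edge inside $J$, and each $c\in J$ is joined to all of $I$. So (\ref{star}) holds for all distinct $a,b\in I$ and all $c\in J$. A nonzero $\omega_{ab}$ would commute with the four components in (\ref{star}), but not with the rational factor. So there is no edge inside $I$. Fix $a\in I$, and take as basis the $S_{ab}$, $b\in I$, and the $\omega_{ac}$, $c\in J$. All commutators and relations needed in Lemma \ref{lem:gauge} are now fixed, and we get (Sp).

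\paragraph{The case $N=I$.}
Suppose that $ac$ is an edge and $ab$ is not. Then $bc$ is an edge by (\ref{rule}), and (\ref{star}) holds. But $S_{cc}$ then commutes with the four components in (\ref{star}) and not with the rational factor. So the graph is complete.

In (M2) write $\phi(t)=\psi(t-q_b-q_c)$. The operator $\omega_{ab}$ commutes with $S_{ab}\omega_{ac}$, $\omega_{ac}S_{ab}$ and $S_{aa}\omega_{bc}$, and with the corresponding arguments of $\psi$. By interpolation, $\psi$ is invariant under $e_a+e_b$, and likewise under $e_a+e_c$. The same reasoning, with $S_{aa}$ and the first two columns of (M2), gives invariance under $2e_a$. So $\psi\in\cK_{abc}[t]$.

Next, $\omega_{ab}\omega_{ac}=\dfrac{\omega_{ab}S_{ac}}{S_{ab}S_{ac}}\,S_{ab}\omega_{ac}$, and by (A1) this is symmetric in $b,c$. With $R(t)=\psi(t)/\psi(t-1)$, we obtain
\[
\frac{S_{ac}S_{ab}}{S_{ab}S_{ac}}=\frac{R(-q_b)}{R(-q_c)}.
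\]
Both sides are rational in $q_b,q_c$ over $\cK_{abc}$. Let $q_c\to\infty$. In class (ii), (\ref{spinratio}) gives $R=-1$, which is impossible since $R(\infty)=1$. In class (i) we get $\phi=1$. In class (iii), (\ref{ratios}) gives $R(-q_b)=\sigma_{ac}/(\sigma_{ac}-1)$, so $\phi(t)=t+q_a-\Sigma$. These are the polynomials $\phi$ of (W).

Choose the gauge in which $S$ has the form (W), and write $\omega_{ab}=\gamma_{ab}T_aT_b$. The second row of (M2) gives $\gamma_{ab}=\gamma_{ac}$. By (M1) the common value lies in $\cK_N$. This is (W), and Theorem \ref{th:class} is proved. \qed

\begin{rmk}
The solution (Spin) has $K_{ab}$ equal to the Cauchy matrix $1/(2q_{ab}-1)$ up to diagonal factors, so it is invertible on $\CC^N$. For $|N|\ge3$ it is rational in no gauge. Indeed (\ref{spinratio}) tends to $-1$ at infinity, whereas a commutator of rational monomials tends to $1$.
\end{rmk}

\begin{rmk}
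The names in the list record the multiplicity-one phenomena that guided the search. These are the orthogonal and Whittaker models, the spinor small $K$-type \cite{OS}, the matrix--vector pairs of \cite{Knop}, and the Jacquet--Shalika and Ginzburg--Rallis models (see \cite{MWZ}). The proofs use none of them.
\end{rmk}

\section{Integrable Hamiltonians\label{sec:int}}

Put $d_a=\prod_{j\ne a}q_{aj}^{-1}\,T_a$, with $j$ running over $\{1,\dots,n\}$. Define $\mathsf m(w)\in\cF$ by $d_{a_1}\cdots d_{a_m}=\mathsf m(w)T^{|w|}$. For two scalar tensors of the same length put
\[
(f',f)=\sum_w\mathsf m(w)\,\hat f'(w)\,\hat f(w)\,T^{|w|}.
\]
This form is multiplicative: $(f',f)(g',g)=(f'g',fg)$. For $a\ne b$ we have $(q_{ba}-1)d_ad_b=(q_{ba}+1)d_bd_a$. By (\ref{s}), this says that each $s_r$ is self-adjoint. So the form is invariant under permutations, and we obtain:

\begin{lemma}\label{lem:dual}
The scalar solutions of the dual equation (\ref{dual}) are exactly the covectors $k_+(ab)=\mathsf m(ab)\hat k'(ab)$, where $k'$ is a scalar solution of (\ref{RE}).
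\end{lemma}

No invertibility or crossing relation is needed here. The scalar trace Hamiltonians are thus the operators $H=(k',k)$, with $k$ and $k'$ from Theorem \ref{th:class}. Let $N$ now be the set of letters whose shifts occur in $H$. The equations (\ref{three}) hold weight by weight. So the restrictions of $k$ and $k'$ to $N$ are solutions, and they give the same $H$.

\begin{theorem}\label{th:int}
Suppose that each of the two restrictions either has no zero diagonal entry, or is of type {\rm(W)} with $|N|\ge3$. Then $H$ lies in a commutative algebra of difference operators in the variables $q_a$, $a\in N$, that contains $|N|$ algebraically independent elements. The hypothesis holds whenever $k$ or $k'$ is symmetric.
\end{theorem}

\begin{proof}
If one solution is symmetric, then $H=(S',S)$. Since $S_{ab}\ne0$ implies $S_{aa}S_{bb}\neq0$, and likewise for $S'$, the last assertion follows.

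Call \emph{system} a family of pairwise compatible tensors that is closed under linear combinations, products and permutations. Let $f,g$ lie in one system and $f',g'$ in another. Then
\[
(f',f)(g',g)=(f'g',fg)=(g'f',gf)=(g',g)(f',f),
\]
where the middle step applies the block permutation to both arguments. It suffices to embed $k$ and $k'$ in systems that give enough independent pairings.

Relabel $N$ as $\{1,\dots,|N|\}$, and regard partitions as weights. Put $\varpi_l=e_1+\dots+e_l$. Say that a tensor $f$ has \emph{shape} $\lambda$ if it is nonzero in weight $\lambda$ and all irreducible constituents of the module it generates are $\le\lambda$ in the dominance order. We use two standard facts \cite{Mac}. The constituents of the permutation module of a partition $\nu$ are $\ge\nu$, and $\nu$ occurs once. The constituents of the module induced from $\lambda$ and $\nu$ are $\le\lambda+\nu$.

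By the second fact, shapes add under products. By the first fact and Lemma \ref{lem:poly}(a), $\lambda$ is the lexicographically largest weight in which a tensor of shape $\lambda$ is nonzero. In that weight the tensor lies in the unique copy of the irreducible module $\lambda$. The coefficient of $T^\lambda$ in our form is invariant and nondegenerate, hence nondegenerate on this copy. So if $f$ and $f'$ both have shape $\lambda$, then $(f',\pi f)$ has leading shift $T^\lambda$ for some permutation $\pi$.

We claim that each restriction lies in a system with tensors of the shapes
\begin{equation}\label{shapes}
2\varpi_1\qquad\text{and}\qquad2\varpi_l+2(l-2)\varpi_1,\quad2\le l\le|N|.
\end{equation}
These weights are linearly independent. Distinct monomials in the corresponding operators then have distinct leading shifts, and the theorem follows.

By Theorem \ref{th:class} and the hypothesis, each restriction is of type (O), (Spin), (W) or (X2). In the last two types we may assume that its lattice is $L_N$, since a diagonal solution is of type (O). The tensors below have their weights in the lattice of the solution, so gauge transformations apply to them. We may therefore use the formulas of the list.

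For (O) and (Spin), antisymmetrize the product $S^l$ over the odd positions and over the even positions. All constituents of the result are $\le2\varpi_l$. In weight $2\varpi_l$, the ratios $S^l(w)/S^l(1122\dots ll)$ are rational functions. As $q$ tends to infinity along a generic ray, they tend to $\prod_r\delta_{a_{2r-1}a_{2r}}$, while $s_r\to\sigma_r$. So the antisymmetrized ratio at the word $1122\dots ll$ tends to $l!\ne0$. We thus have the shapes $2\varpi_l$, and products give (\ref{shapes}).

For (W), take $f_l=\Lambda_l\Lambda_1^{\,l-2}$ with $l\ge2$, a tensor of length $2l-2$ and shape $\varpi_l+(l-2)\varpi_1$. By Lemma \ref{lem:poly}(b), the $f_l$ are compatible with one another and with $\Omega=\gamma f_2$. By (\ref{key}), moving $c_1+c_2$ past the $l-1$ factors of $f_l$ lowers it by $2l-2$. This is the shift of $\sum_jq_j$ across $f_l$, so $f_l$ is compatible with $S$. The shape $2\varpi_1$ is given by $S$ if $\beta\ne0$, and by $\Lambda_1\Lambda_1$ if $\beta=0$. The other shapes in (\ref{shapes}) are given by $f_lf_l$.

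For (X2), $S$ has shape $2\varpi_1$. It is compatible with $\Lambda_2$, which has shape $\varpi_2$.
\end{proof}

\section{Examples\label{sec:ex}}

Let $N=\{1,\dots,n\}$, and let a hat denote the coefficient of a monomial. Expanding $(k',k)$ gives
\begin{equation}\label{Ham}
H=\sum_a\frac{\hat S_{aa}\hat S'_{aa}}{\prod_{j\ne a}q_{aj}(q_{aj}+1)}\,T_a^2
-2\sum_{a<b}\frac{1}{\prod_{j\ne a,b}q_{aj}q_{bj}}\Big(\frac{\hat S_{ab}\hat S'_{ab}}{q_{ab}^2-1}+\hat\omega_{ab}\hat\omega'_{ab}\Big)T_aT_b.
\end{equation}
The three solutions of \cite{AR} are (O), (W) with $\beta=\gamma=0$, and (W) with $\alpha=\beta=0$. Their constants $m_a$ and their function $f$ are gauge parameters.

Pairing (O) with itself gives $\sum_a\prod_{j\ne a}\frac{q_{aj}+1}{q_{aj}}\,T_a^2$. This is the rational Ruijsenaars Hamiltonian \cite{Rui}, with coupling equal to half the step. Pairing (W) with (O) gives
\begin{equation}\label{HW}
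H=\sum_a\frac{\alpha+\beta\,(2q_a+1-\sum_jq_j)}{\prod_{j\ne a}q_{aj}}\;T_a^2.
\end{equation}
For $\beta\neq0$ this is, after rescaling, the Hamiltonian that Avan and Rollet obtained from the semi-dynamical algebra \cite[case IIa]{ARo}. Pairing (W) with (W) or with (Spin) gives Hamiltonians that also contain all the shifts $T_aT_b$. All of these are completely integrable by Theorem \ref{th:int}.

For $\beta=0$, (\ref{HW}) comes from the same two solutions as the Hamiltonian (7.8) of \cite{AR}. That Hamiltonian has $q_{aj}+1$ in place of $q_{aj}$. It was derived from \cite[Corollary 4.3]{AR}, which assumes a crossing relation, and this relation fails for the present $A$. Indeed, on the basis vector $(a,b)$ with $a\ne b$, the product of $A^{t_1}$ and $(A^{-1})^{t_2}$ is $1-q_{ab}^{-2}$ and not $1$. The weight $\mathsf m$ of Lemma \ref{lem:dual} replaces that assumption.

In this same example the dressed traces alone cannot prove integrability. For $k=\Lambda_1\Lambda_1$, the tensor $F$ of section \ref{sec:trace} is invariant under all permutations. Every dressed trace is then a multiple of a power of $H$. The other integrals come from the tensors $\Lambda_l$ in the proof of Theorem \ref{th:int}.

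Finally, two solutions of type (Alt) give
\[
H=-2\sum_{a<b}\frac{G(\chi_{ab})\,G'(\chi_{ab})}{\prod_{j\ne a,b}q_{aj}q_{bj}}\,T_aT_b.
\]
This operator commutes with all its dressed traces, by Theorem \ref{th:trace}. For non-constant $G$ or $G'$ it lies outside Theorem \ref{th:int}. So do the general pairs involving (Sp), (X4) or (X6) in which both antisymmetric parts are nonzero. We leave their complete integrability open.

\end{document}
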